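# The third largest volume of a Kähler–Einstein Fano manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a K-semistable Fano manifold of dimension $n\ge4$ other than $\mathbb P^n$, the quadric and $\mathbb P^1\times\mathbb P^{n-1}$ has degree at most $\frac92n(n-1)^{n-1}$, with equality only for $\mathbb P^2\times\mathbb P^{n-2}$. This applies in particular to Kähler–Einstein Fano manifolds. The bound also holds for singular toric varieties, which gives a statement about polytopes. The proof uses the second fundamental form of the variety of minimal rational tangents, and a descent of volume estimates to the base of a conic fibration.

## 1. Introduction

### 1.1. Complex geometry

Let $X$ be a Fano manifold of dimension $n$. If $X$ has a Kähler–Einstein metric, its degree $(-K_X)^n$ is a normalized volume of that metric, and one may ask how large it can be. Berman and Berndtsson [BB] proved that $(-K_X)^n\le(n+1)^n$ when $X$ also has a $\mathbb C^*$-action with finitely many fixed points. Fujita [F1] removed the action and weakened the existence of the metric to K-semistability. His bound was extended to singular varieties by Liu [Liu], and to manifolds with slope semistable tangent bundle by Lyu and Zhang [LZ].

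The strongest refinement so far is due to Li and Miao [LM]. They show that a K-semistable $X\not\cong\mathbb P^n$ has degree at most $2n^n$, with equality only for the quadric $Q^n$ and for $\mathbb P^1\times\mathbb P^{n-1}$. A version for lower Ricci bounds is given in [LMZ]. We determine the next value.

**Theorem 1.1.** *Let $X$ be a K-semistable Fano manifold of dimension $n\ge4$, not isomorphic to $\mathbb P^n$, $Q^n$ or $\mathbb P^1\times\mathbb P^{n-1}$. Then*
$$(-K_X)^n\le \tfrac92\,n(n-1)^{n-1},$$
*and equality holds if and only if $X\cong\mathbb P^2\times\mathbb P^{n-2}$.*

After division by $n^n$, the three largest degrees thus tend to $e$, $2$ and $9/(2e)\approx1.655$.

One step of the proof, Proposition 3.3, relies on the ordinary double point gap theorem from the recent preprint [O]. It is needed even though $X$ is smooth, because the base of a conic fibration on $X$ may be singular.

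### 1.2. Convex geometry

We do not know whether Theorem 1.1 holds for all singular K-semistable Fano varieties. It does hold for toric ones, where it reads as follows.

**Corollary 1.2.** *Let $n\ge4$ and let $P=\{u\in\mathbb R^n:\langle l_F,u\rangle\ge-1\}$ be a polytope with primitive integral facet normals $l_F$ and barycenter $0$. Unless $P$ is the polytope of $\mathbb P^n$ or of $\mathbb P^1\times\mathbb P^{n-1}$,*
$$n!\operatorname{Vol}(P)\le\tfrac92\,n(n-1)^{n-1},$$
*with equality only for the polytope of $\mathbb P^2\times\mathbb P^{n-2}$.*

The largest and second largest volumes in this class were found in [BB] and [LM].

### 1.3. Volume bounds along a rational curve

A rational curve $f:\mathbb P^1\to W$ in a smooth $N$-dimensional variety is *standard* if
$$f^*T_W=\mathcal O(2)\oplus\mathcal O(1)^p\oplus\mathcal O^q .$$
Its degree is $d=p+2$, so $q=N+1-d$. The tangent directions of the nearby curves through a point of $f$ form a germ of the variety of minimal rational tangents [Hw]. We call $f$ *linear* if these germs are linear, at all points of all small deformations of $f$.

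**Theorem 1.3.** *Let $X$ be a K-semistable Fano manifold with a standard curve $f$ of degree $d\le n$.*

1. *If $f$ is linear, the degree of $X$ is at most that of $\mathbb P^{d-1}\times\mathbb P^{n-d+1}$.*
2. *If $f$ is not linear and $d\le n-1$, then $(-K_X)^n<\frac92n(n-1)^{n-1}$.*

Testing K-semistability by a weighted blow-up of a standard curve is the idea of Li and Miao, as is the comparison with $\mathbb P^{d-1}\times\mathbb P^{n-d+1}$. They count sections using the normal bundle of the curve. We go one order further. If the second fundamental form of the variety of minimal rational tangents vanishes identically, better weights become available. If it does not, there are fewer sections.

For $d=3$ and $d=n-1$ this gives the sharp product bound without assuming linearity. We do not prove that bound for nonlinear curves with $4\le d\le n-2$.

### 1.4. Organization

In Section 2 we prove Theorem 1.3, and deduce Theorem 1.1 when $X$ has no free rational curve of degree two. Section 3 treats the remaining case. Corollary 1.2 is proved in Section 4.

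## 2. The volume of Fano manifolds with a standard curve

### 2.1. Preliminaries

Throughout, $X$ is a K-semistable Fano manifold, $V=(-K_X)^n$ and $R_m=H^0(X,-mK_X)$. Put
$$\kappa_j=\frac{(j+1)^j}{j!},\qquad e_j=\frac{\kappa_j}{\kappa_{j-1}}=\Big(1+\frac1j\Big)^j .$$
For $\mathbb P^a\times\mathbb P^b$ we have $V/n!=\kappa_a\kappa_b$. Since $e_j$ increases, this product strictly decreases as $a$ and $b$ move closer with $a+b$ fixed. The bound in Theorem 1.1 is
$$V/n!\le\tfrac92\kappa_{n-2}.\tag{2.1}$$
As $n!\kappa_{n-2}=n^n/e_{n-1}$, it holds strictly whenever $V\le1.65\,n^n$.

Let $W$ be a smooth variety with a dominant, generically finite rational map to $X$. Each $\sigma\in R_m$ pulls back to a rational section of $-mK_W$. For a divisor $E$ over $W$ with log discrepancy $A_W(E)$, put
$$\nu_E(\sigma)=\operatorname{ord}_E\sigma-mA_W(E).$$
This is the order of $\sigma$ in a logarithmic frame. It therefore equals the corresponding quantity on $X$ times a ramification index. The valuative criterion for K-semistability [F2, Li, BJ] gives:

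(K) *The average of $\nu_E/m$ over a basis of $R_m$ compatible with $\nu_E$ has a limit $\le0$ as $m\to\infty$.*

For $w\in\mathbb R^N_{\ge0}$ write $|w|=\sum w_i$ and $\ell(u)=w\cdot u-|w|$. For a convex set $\Omega\subset\mathbb R^N_{\ge0}$ on which $\ell$ is proper, and $\tau>0$, put
$$I(\Omega,w,\tau)=\frac1\tau\int_\Omega(\tau-\ell)_+\,du .$$
The next lemma is a form of Fujita's argument [F1].

**Lemma 2.1.** *Choose analytic coordinates at a point of $W$ where all $\sigma\in R_m$ are regular. Order monomials first by the weight $w$, and then lexicographically. If the least exponent of every nonzero $\sigma\in R_m$ lies in $m\Omega$, for all $m$, then $V/n!\le I(\Omega,w,\tau)$.*

*Proof.* There are exactly $\dim R_m$ least exponents $u$. Their weights are the values of the monomial valuation on a compatible basis. By (K), the average of $\ell(u/m)$ is at most $o(1)$. This is immediate for positive rational $w$, and follows in general by approximating $w$ from above. Hence
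$$(\tau-o(1))\dim R_m\le\sum_{u\in m\Omega\cap\mathbb Z^n}\big(\tau-\ell(u/m)\big)_+ .$$
Divide by $m^n$ and let $m\to\infty$. ∎

Suppose that $\Omega=\Omega'\times\mathbb R^j_{\ge0}$ and that the last $j$ weights equal $1$. Writing $\ell$ also for the corresponding function on $\Omega'$, we have
$$I(\Omega,w,\tau)=\int_{\Omega'}\frac{(\tau+j-\ell)_+^{j+1}}{\tau\,(j+1)!},\qquad I(\Omega,w,1)\le\kappa_j\int_{\Omega'}e^{-\ell}.\tag{2.2}$$

We use the basic theory of rational curves from [Ko] and [Hw]. In particular, a general member of a locally unsplit covering family is standard, and a general deformation of a free curve avoids any given subset of codimension two.

### 2.2. Leading terms along a standard curve

Let $f$ be a standard curve in a smooth variety $W$ of dimension $N\ge3$. Let $t$ be the coordinate on $\mathbb P^1$ and put $s=1/t$.

Since $H^1(f^*T_W(-1))=0$, there is a deformation $F:\mathbb P^1\times B\to W$ of $f$ over a small ball $B$, with coordinates $x_1,\dots,x_p,y_1,\dots,y_q$, such that:

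- $F(\infty,x,y)$ does not depend on $x$;
- the $\partial_{x_i}F$ give a basis of the sections of the normal bundle vanishing at $\infty$;
- the $\partial_{y_l}F$ give a basis of the quotient $\mathcal O^q$.

For $t\ne\infty$, the functions $(t,x,y)$ are local coordinates on $W$. Let $\mathcal A\subset\mathbb C\{s,x,y\}$ be the pull-back of the analytic local ring at $f(\infty)$, and let $\mathfrak n=(x,y)$.

**Lemma 2.2.** *After a change of the parameters $x$, there are coordinates $(\rho,\xi,\eta)$ at $f(\infty)$ and quadratic forms $\Phi_l(x)$ such that*
$$\rho\equiv s \bmod\mathfrak n,\qquad \xi_i\equiv sx_i,\quad\eta_l\equiv y_l+s\Phi_l(x)\bmod\mathfrak n^3 .$$
*If $f$ is linear, we can take $\eta=y$. Otherwise $\Phi\neq0$ for a general deformation of $f$ and a general choice of the point $\infty$.*

*Proof.* The curve is immersed, and the linear parts of its local equations form the $\mathbb C\{s\}$-module spanned by the $sx_i$ and $y_l$. So we can arrange $\rho\equiv s$ modulo $\mathfrak n$, and $\xi\equiv sx$, $\eta\equiv y$ modulo $\mathfrak n^2$.

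Subtracting quadratic expressions in $\xi,\eta$ with coefficients in $\mathbb C\{\rho\}$ removes all multiples of $s^2x_ix_j$, $sx_iy_l$ and $y_ly_{l'}$. The terms $x_ix_j$ and $x_iy_l$ do not occur, since elements of $\mathcal A$ are independent of $x$ at $s=0$. Only the terms $sx_ix_j$ remain. A quadratic change of $x$ removes them from $\xi$.

Differentiating at $s=0$, $y=0$ shows that $\Phi$ is the second fundamental form of the variety of minimal rational tangents. This proves the last assertion.

If $f$ is linear, the positive parts $\mathcal P=\mathcal O(2)\oplus\mathcal O(1)^p$ of nearby curves depend locally only on the point of $W$. They therefore define a distribution. Along each curve its Frobenius tensor is a map $\Lambda^2\mathcal P\to\mathcal O^q$, which must vanish. So the distribution is integrable, and we take for $\eta$ the first integrals that equal $y$ at $s=0$. ∎

Give $s$ and $t$ weight $0$. Positive weights $w$ on $x,y$ are *admissible* in either of the following situations.

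- **(a)** The curve is linear, $w(x_i)=\epsilon\le1$ and $w(y_l)=1$. We then put $\Lambda=\emptyset$.
- **(b)** The largest of these weights is less than three times the smallest. For $l$ in a set $\Lambda$, the lowest weight part of $\Phi_l$ is a monomial $x^{\mu_l}$ of weight $w(y_l)$, and these monomials involve disjoint sets of variables. For $l\notin\Lambda$, every term of $\Phi_l$ has weight greater than $w(y_l)$.

For $l\in\Lambda$, put $c_l(a)=a_i/2$ if $x^{\mu_l}=x_i^2$, and $c_l(a)=\min(a_i,a_j)$ if $x^{\mu_l}=x_ix_j$ with $i\ne j$. Define
$$h(a,b)=|a|+\sum_{l\in\Lambda}\big(b_l-c_l(a)\big),\qquad \Omega_c=\{(j,a,b)\in\mathbb R^N_{\ge0}: j+h(a,b)\le c\}.$$
The function $h$ is convex and homogeneous. The *initial form* of a power series is its part of lowest weight.

**Lemma 2.3.** *Let $w$ be admissible. Suppose that the initial form of $g\in\mathcal A$ is a polynomial of degree $\delta$ in $s$ and contains $s^\delta x^ay^b$. Then $h(a,b)\le\delta$.*

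*Proof.* The coordinates have initial forms $s$, $\bar\xi_i=sx_i$, and
$$\bar\eta_l=y_l+sx^{\mu_l}\quad(l\in\Lambda),\qquad \bar\eta_l=y_l\quad(l\notin\Lambda).$$
These are algebraically independent, so the initial form of $g$ lies in $\mathbb C\{s\}[\bar\xi,\bar\eta]$. Being polynomial in $s$, it lies in $\mathbb C[s,\bar\xi,\bar\eta]$.

For $l\in\Lambda$ put $\zeta_l=sy_l=s\bar\eta_l-\bar\xi^{\mu_l}$. The ring is then spanned by the products $s^i\bar\xi^{a}\bar\eta^{c}\zeta^{b}$ in which no $\bar\xi^{\mu_l}$ divides $\bar\xi^a$. The terms of highest $s$-degree of these products are distinct monomials. Indeed, the exponent $a+\sum_\Lambda c_l\mu_l$ of $x$ determines $a$ and the $c_l$ for $l\in\Lambda$, and the exponents of $y$ and $s$ determine the rest. So these terms cannot cancel. Each has $s$-degree $i+|a|+\sum_\Lambda(c_l+b_l)$, which is at least its value of $h$. ∎

### 2.3. The numerical estimates

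Let $I_0$ be the infimum of $I(\Omega_d,w,\tau)$ over all $\tau$ and all admissible choices, allowing linear changes of $x$ and of $y$.

**Proposition 2.4.** *Let $q\ge1$.*

1. *If $f$ is linear, then $I_0\le\kappa_{d-1}\kappa_q$.*
2. *If $\Phi\ne0$ and $q\ge2$, then $I_0<\frac92\kappa_{N-2}$.*
3. *If $f$ is linear or $\Phi\neq 0$, then $I_0\le2\kappa_{N-1}$.*

*Proof.* Since $I$ is continuous in $w$, we may compute with limits of admissible weights.

In the linear case, $\Omega_d$ is the product of $\mathbb R^q_{\ge0}$ and a simplex of volume $\kappa_{d-1}$. Letting $\epsilon\to0$ in (2.2) gives (1).

Suppose $\Phi\ne0$, so that $d\ge3$. We may assume that $\Phi_1$ contains $x_1^2$. Take $w(x_1)=\frac12$ and $w(y_1)=1$. Make the other $x_i$ slightly heavier than $x_1$, and the other $y_l$ slightly lighter than $y_1$. Then $\Omega_d=\Omega'\times\mathbb R_{\ge0}^{q-1}$, where
$$\Omega'=\{j+\tfrac12a_1+b_1+a_2+\dots+a_p\le d\}$$
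is a simplex of volume $2\kappa_{d-1}$. For $q=1$, letting $\tau\to\infty$ gives (3). The other cases of (3) follow from (1) and (2), so it remains to prove (2).

In barycentric coordinates on $\Omega'$ we have $\ell=\frac d2(\lambda_1+\lambda_2-\lambda_3-\lambda_4)$. Write $\mathbb E$ for the mean over $\Omega'$. The distribution of $\ell$ is symmetric, and Dirichlet's integral gives
$$\frac{\mathbb E\,\ell^{2i}}{(2i)!}=\frac{i+1}{4^i}\,\frac{d^{2i}\,d!}{(d+2i)!}\le(i+1)\Big(\frac\alpha4\Big)^i,\qquad\alpha=\frac{d^2}{(d+1)(d+2)} .$$

*The case $q\ge3$.* Take $\tau=1$. By (2.2) we must show $C_qM_q<1$, where
$$C_q=\frac{4\kappa_{d-1}\kappa_{q-1}}{9\kappa_{d+q-3}},\qquad M_q=\mathbb E\,(1-\ell/q)_+^q .$$
Expand $(1-\ell/q)^q$. For odd $q$, bound the correction $(\ell/q-1)_+^q$ by $q^q(q+1)^{-q-1}(\ell/q)_+^{q+1}$. This gives
$$M_q\le\sum_{i\le(q+1)/2}\beta_i\,(i+1)(\alpha/4)^i,$$
where
$$\beta_i=\frac{q!}{(q-2i)!\,q^{2i}}\quad(2i\le q),\qquad \beta_i=\frac{(q+1)!}{2q(q+1)^{q+1}}\quad(2i=q+1).$$
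In both cases $\beta_i\le(1-1/q)^i$. Therefore
$$M_3<1.003+\frac\alpha3,\qquad M_q\le\overline M_q:=\Big(1-\frac{\alpha(q-1)}{4q}\Big)^{-2}.$$

We use the elementary inequalities
$$\log e_j\ge1-\frac1{2j+1},\qquad \frac{11}{4(d+2)}\le1-\alpha\le\frac{11}{20}.$$
Since $C_3=2/e_d$,
$$\log(C_3M_3)\le\log\big(2.673-\tfrac23(1-\alpha)\big)-\log e_d\le\frac1{2d+1}-0.016-\frac{0.68}{d+2}.$$
Next, $C_4=128/(27e_de_{d+1})$, and $2\log(1+3v/13)\ge0.43\,v$ for $0\le v\le\frac{11}{20}$. Taking $v=1-\alpha$,
$$\log(C_4\overline M_4)\le\frac1{2d+1}+\frac1{2d+3}-0.028-\frac{1.18}{d+2}.$$
Both right-hand sides are negative. This is checked directly for $d=3,4$, and for $d\ge5$ it holds even without the constant terms.

Finally, $C_q\overline M_q$ decreases for $q\ge4$. Indeed, the derivative of $\log e_j$ in $j$ is at least $1/(2(j+1)^2)$, so
$$\log\frac{C_{q+1}}{C_q}=\log\frac{e_q}{e_{d+q-2}}\le-\frac{d-2}{2(q+1)(d+q-1)},$$
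while
$$\log\frac{\overline M_{q+1}}{\overline M_q}\le\frac{2\alpha}{q(q+1)(4-\alpha)}.$$
It thus suffices that $\frac{4\alpha}{4-\alpha}\le\frac{4(d-2)}{d+3}$. For $d=3$ and $d=4$ this reads $\frac{36}{71}\le\frac23$ and $\frac8{13}\le\frac87$. For $d\ge5$ the left side is below $\frac43$ and the right side is at least $\frac32$.

*The case $q=2$.* Put $m_i=\mathbb E(1-\ell)^i$. Dropping the positive part in (2.2) and minimizing over $\tau$ gives
$$I_0\le2\kappa_{d-1}(m_1+\sqrt{m_2}).$$
So it suffices to show $m_1+\sqrt{m_2}<\frac94$. If $d\le4$, then $m_1=1$ and $m_2=1+\alpha\le\frac{23}{15}<\frac{25}{16}$, as required. For $d\ge5$ we change the weights according to the shape of $\Phi$.

(i) *The forms $\Phi_1,\Phi_2$ are dependent.* Assume $\Phi_2=0$, and multiply the weights of the $x_i$ and $y_1$ by $\frac23$. The weights remain admissible. Now $m_1=1$ and $m_2=1+\frac49\alpha<\frac{25}{16}$.

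(ii) *They are independent and have no common factor.* On a general plane they span a base point free pencil, which contains two squares. So we may assume $\Phi_l(x_1,x_2,0,\dots,0)=x_l^2$. Take $w(x_1)=w(x_2)=\frac12$, the other $x_i$ slightly heavier, and $w(y_l)=1$. Then $\Omega_d$ is a simplex of volume $4d^{d+1}/(d+1)!<4\kappa_{d-1}$. Let $\tau\to\infty$.

(iii) *They are independent and have a common factor $x_1$.* We may assume $\Phi_1=x_1x_2$. Take
$$w(x_1)=\tfrac23-\epsilon,\quad w(x_i)=\tfrac13+\epsilon\ \ (i\geq 2),\quad w(y_1)=1,\quad w(y_2)=1-\epsilon .$$
Now $\Omega'=\{j+\max(a_1,a_2)+b_1+a_3+\dots+a_p\le d\}$ is a union of two simplices, each of volume $\kappa_{d-1}$. In the limit $\epsilon\to0$ we have $3(1-\ell)=5-U$, where
$$U=d(2\lambda_1+2\lambda_2-\lambda_3-\lambda_4+\delta\lambda_5),$$
with $\delta=1$ on one simplex and $\delta=0$ on the other. Put $v=d/(d+1)$. Then $\mathbb EU=\frac52v$ and $\mathbb EU^2=17\alpha=17v^2/(2-v)$. The required inequality becomes
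$$\frac{135}4v+\frac{25}4v^2-\frac{17v^2}{2-v}>\frac{351}{16}.$$
The left side is concave on $[\frac56,1]$ and exceeds $22$ at both endpoints. ∎

### 2.4. Proof of Theorem 1.3

A section $\sigma\in R_m$ pulls back under $F$ to a polynomial of degree at most $md$ in $t$, with coefficients in $\mathbb C\{x,y\}$. In the chart at infinity it is a unit times an element of $\mathcal A$, and a term $t^j$ becomes $s^{md-j}$. The initial form of the unit belongs to $\mathbb C\{s\}$, so Lemma 2.3 applies to $\sigma$.

Order monomials by $w$, then by the power of $t$, then lexicographically. By Lemma 2.3 the least exponent of $\sigma$ lies in $m\Omega_d$. Lemma 2.1 gives $V/n!\le I_0$, and Proposition 2.4 concludes the proof. ∎

### 2.5. Proof of Theorem 1.1 in the absence of free conics

Let $d$ be the least degree of a free rational curve on $X$. Such curves form locally unsplit families, and $d\le n+1$. We assume here that $d\ge3$.

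**The case $d=n+1$.** A projective manifold of dimension $n$ with a locally unsplit covering family of degree $n+1$ is $\mathbb P^n$ [CMS].

**The case $d=n$, Picard number at least two.** By [CD], $X$ is the blow-up of $\mathbb P^n$ along a smooth hypersurface, of some degree $\delta\leq n$, in a hyperplane. Let $D$ be the strict transform of the hyperplane. The restricted volume of $-K_X-uD$ on $D$ is $(n-(\delta-1)(1-u))^{n-1}$ for $0\le u\le1$, and $(n+1-u)^{n-1}$ for $1\le u\le n+1$. The limit in (K) for $D$ is therefore a positive multiple of
$$\int_0^nv(n-v)^{n-1}dv-\int_0^1v(n-(\delta-1)v)^{n-1}dv\ \ge\ \frac{n^n}{n+1}-\frac{n^{n-1}}2>0 .$$
This contradicts K-semistability.

**The case $d=n$, Picard number one** (compare [LM]). Here $q=1$. The curves $F(\cdot,x,0)$ through $o=f(\infty)$ sweep out a prime divisor $Z$. Put $\mu=\operatorname{mult}_oZ$ and $c=Z\cdot f$, so that $-K_X\equiv\frac ncZ$.

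A section of $-mK_X|_Z$ vanishing at $o$ to order greater than $mn$ vanishes on all these curves, hence on $Z$. Thus $(-K_X)^{n-1}\cdot Z\le\mu n^{n-1}$, and $V\le\frac\mu cn^n$.

Pull back the equation of $Z$ under $F$. Its coefficient of $y$ is a nonzero polynomial in $s$ of degree at most $c$, and it is divisible by $s^{\mu-1}$. Hence $\mu\le c+1$. If $c\ge2$, then $V\le\frac32n^n$. If $c=1$, then $X$ has index $n$ and is a quadric [KO].

**The case $3\le d\le n-1$.** Theorem 1.3 gives (2.1). Suppose that equality holds. Then the general curve of the family is linear, and
$$V=(-K_P)^n,\qquad P=\mathbb P^{d-1}\times\mathbb P^q,\qquad d-1=2\ \text{ or }\ q=2 .$$
We show that $X\cong P$.

By [Ar, Theorem 3.1], linearity of a locally unsplit family gives a $\mathbb P^{d-1}$-bundle $W\to T$ and a dominant quasi-finite map $W\to X$ sending lines in the fibers to curves of the family. The ramification divisor has degree zero on these lines, so it misses a general fiber $Z$. Taking leading terms along $Z$ gives an inclusion of graded rings
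$$\operatorname{gr}_ZR\subset\bigoplus_{m,j}H^0(\mathbb P^{d-1},\mathcal O(md))\otimes\operatorname{Sym}^j\mathbb C^q .$$

For $\operatorname{ord}_Z$ and $\tau=1$, equality holds throughout the proof of Lemma 2.1. Hence the limit in (K) is zero, and only $j\le m(q+1)$ occurs. So $\operatorname{gr}_ZR$ is a subring of the anticanonical ring of $P$.

On a K-semistable Fano variety, a divisor for which the limit in (K) is zero has a finitely generated graded ring and defines a special degeneration [BX, Theorem 4.1]. Thus $X$ degenerates to the normal variety $X_0=\operatorname{Proj}\operatorname{gr}_ZR$. The map $P\dashrightarrow X_0$ is given by a subsystem of some $|-mK_P|$, and its image has degree $(-mK_P)^n$. The system is therefore base point free, and the map is finite and birational. So $X_0\cong P$. Since $P$ is rigid, $X\cong P$. ∎

## 3. The volume of Fano manifolds covered by conics

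Assume now that $X$ has a free rational curve of degree two, which we call a *conic*. It is standard with trivial normal bundle. We complete the proof of Theorem 1.1 by showing that either (2.1) is strict or $X\cong\mathbb P^1\times\mathbb P^{n-1}$.

### 3.1. Reduction to a $\mathbb P^1$-fibration

**Lemma 3.1.** *If two conics pass through a general point, then $V/n!<4.35\,\kappa_{n-2}$.*

*Proof.* The two conics belong to two distinct local foliations, so their tangents at a general point are independent. Each family gives coordinates, and a frame of $-K_X$, in which every $\sigma\in R_m$ has degree at most $2m$ in the variable along the conics. Call this variable $z_1$ in the first system and $z_2$ in the second.

By linear changes preserving these properties, we can give the two systems the same linear part. For the weights $(\frac12,\frac12,1-\epsilon,\dots,1-\epsilon)$, every quadratic monomial is heavier than every variable. The initial form of $\sigma$ is therefore the same in both systems, up to a constant.

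So Lemma 2.1 applies with $\Omega=[0,2]^2\times\mathbb R_{\ge0}^{n-2}$. By (2.2), $V/n!\le(4\sinh\frac12)^2\kappa_{n-2}$. ∎

We may now assume that exactly one conic passes through a general point. The conics are then the general fibers of a rational map. As $X$ is a Mori dream space [BCHM], this map can be taken to be a rational contraction. By [Ca, Proposition 2.13], there are a small $\mathbb Q$-factorial modification $X'$ of $X$ and a contraction
$$\pi:X'\to Y$$
whose general fibers are the conics, such that $Y$ is $\mathbb Q$-factorial and no divisor is mapped into codimension two.

Since $-K_X$ is ample, the negativity lemma shows that $X'$ is terminal. The base $Y$ is of Fano type [PS], hence klt and uniruled.

**Lemma 3.2.** *If the general fiber of $\pi$ over some prime divisor is not smooth, then $V/n!<4.28\,\kappa_{n-2}$.*

*Proof.* The variety $X'$ is smooth in codimension two. After an étale base change $Y'\to Y$ near a general point of the divisor, it is therefore obtained from $\mathbb P^1\times Y'$ by a nonempty sequence of blow-ups. In suitable coordinates the first center is $\{z=y_1=0\}$.

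Every $\sigma\in R_m$ gives a section on $\mathbb P^1\times Y'$ vanishing to order at least $m$ along this center. Its monomials $z^iy^b$ thus satisfy $i\le2m$ and $i+b_1\ge m$. With the weights $(\frac12,1,\dots,1)$, Lemma 2.1 and (2.2) give
$$V/n!\le\kappa_{n-2}\,e\int_{-1}^1e^{-|v|/2}dv=4e(1-e^{-1/2})\kappa_{n-2}.\qquad∎$$

From now on, $\pi$ is a smooth $\mathbb P^1$-fibration over an open set $Y^\circ\subset Y_{\rm reg}$ whose complement has codimension at least two. The complement of $\pi^{-1}(Y^\circ)$ also has codimension at least two. Put $N=n-1$.

### 3.2. The case of a singular base

**Proposition 3.3.** *If $Y$ is singular, then $V/n!<4\kappa_{n-2}$.*

*Proof.* A singular klt point $y_0$ of dimension $N$ has normalized volume at most $2(N-1)^N$ [O]. This volume is an infimum over Kollár components [LX]. Since $e_N(N-1)^N<N^N$, there is a plt blow-up $Y_1\to Y$ of $y_0$, with normal exceptional divisor $S$ and ample $H=-S|_S$, such that
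$$e_NA^NH^{N-1}<2N^N,\qquad A=A_Y(S).\tag{3.1}$$

On $Y^\circ$ let $\mathcal E=\pi_*T_{X'/Y}$, a bundle of Lie algebras of type $\mathfrak{sl}_2$. The bundle $\mathcal E_m=\pi_*T_{X'/Y}^{\otimes m}$ has rank $2m+1$. It is the harmonic part of $\operatorname{Sym}^m\mathcal E$ for the Killing form. For divisible $m$, a generator of $-mK_Y$ at $y_0$ identifies $R_m$ with a space of sections of $\mathcal E_m$ near $y_0$.

*Step 1: a balanced norm.* Outside codimension three, $Y_1$ is an orbifold in which $S$ is a smooth Cartier divisor. We work on this orbifold. Slopes of sheaves on $S$ are taken with respect to $H$, and normalized so that $\mathcal O(-S)|_S$ has slope $1$.

Let $\lambda$ be a rational-valued additive norm on the generic fiber of $\mathcal E$, over the valuation $\operatorname{ord}_S$. The lattices $\{\lambda\ge a\}$ define reflexive extensions of $\mathcal E$ across $S$. Their successive quotients $\operatorname{gr}^a$ are torsion-free sheaves on $S$. Call $\lambda$ *balanced* if every nonzero $\operatorname{gr}^a$ is semistable of slope $a$.

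A balanced norm exists by the Hecke transform argument of Chen and Sun [CS] (see also [Ha]), which we recall. Take any reflexive extension $\mathcal F$. Let $\mu_1>\dots>\mu_r$ be the Harder–Narasimhan slopes of $\mathcal F|_S$, and let $\mathcal G$ be the first step of the filtration.

If $\mu_1-\mu_r>1$, replace $\mathcal F$ by the preimage of $\mathcal G$. Its restriction to $S$ is an extension of $\mathcal G$ by $(\mathcal F|_S/\mathcal G)(-S)$. The difference of its extreme slopes is at most
$$\max(\mu_2-\mu_r,\ \mu_1-\mu_r-1)<\mu_1-\mu_r .$$
Slopes have bounded denominators, so after finitely many steps $\mu_1-\mu_r\le1$. Now give weight $\mu_i$ to the preimage of the $i$-th step of the filtration. The resulting norm is balanced.

*Step 2: the norm comes from a divisor.* In codimension one on $S$, passing to graded sheaves commutes with duals and tensor products. These operations preserve semistability, so the induced norms on all tensor bundles are balanced.

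If $\phi$ is a nonzero tensor on $Y^\circ$ near $y_0$, its leading term is a nonzero section of a semistable sheaf of slope $\lambda(\phi)$. Hence $\lambda(\phi)\ge0$. This applies to the Lie bracket, the Killing form and the inverse of the Killing form.

Pass to a finite extension of $\mathbb C(Y)$, with ramification index $r$ over $S$ such that $r\lambda$ is integer-valued. The lattice $\{\lambda\ge0\}$ is then a Lie algebra with unimodular Killing form. Its conic is a smooth model of the generic fiber of $\pi$, whose vertical vector fields are exactly this lattice. The special fiber $E$ of this model satisfies
$$\nu_E(\sigma)=r\big(\lambda(\sigma)-mA\big),\qquad\sigma\in R_m .$$
By (K), the limiting average of $\lambda/m$ on $R_m$ is at most $A$.

*Step 3: counting sections.* The weight $a$ piece of $R_m$ embeds in $H^0(S,\operatorname{gr}^a\mathcal E_m)$. This sheaf is contained in $\operatorname{gr}^a\operatorname{Sym}^m\mathcal E$, so its subsheaves have slope at most $a$. The same is true of its direct image on the underlying variety $S$. Its ranks $r_a$ add up to $2m+1$ over any half-open interval of length one.

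Langer's estimate [La, Theorem 3.3] implies that a torsion-free sheaf of rank $r$ on $S$ with maximal slope at most $a$, where $a\geq0$, has at most
$$rH^{N-1}\,\frac{\big(a+O(\log(r+1))\big)^{N-1}}{(N-1)!}$$
independent sections. Apply this to each $\operatorname{gr}^a\mathcal E_m$, and repeat the proof of Lemma 2.1 with $\tau=A/N$. We obtain
$$\frac V{n!}\le\frac{2H^{N-1}}\tau\int_0^{A+\tau}(A+\tau-a)\frac{a^{N-1}}{(N-1)!}\,da=\frac{2e_NA^NH^{N-1}}{N!}.$$
By (3.1), this is less than $4N^N/N!=4\kappa_{n-2}$. ∎

### 3.3. The case of a smooth base

Let $\gamma$ be a general member of a locally unsplit covering family on $Y$. It is a standard curve in $Y^\circ$, of degree $d\le n$, with $q=n-d$. By [CMS], either $q\ge1$, or $Y=\mathbb P^{n-1}$ and $\gamma$ is a line.

Let $F:\mathbb P^1\times B\to Y$ be as in Section 2.2, with $\gamma(\infty)$ general. The pull-back of $X'$ is $\mathbb F_k\times B$ for some Hirzebruch surface $\mathbb F_k$. If $k\ge1$, the negative sections over the curves of the family sweep out either a dense subset of $X'$ or a divisor.

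**Case 1: $k\ge1$ and the negative sections are dense.** A general negative section $\Gamma$ is then free. Consider
$$0\to\mathcal O(-k)\to\Gamma^*T_{X'}\to\gamma^*T_Y\to0 .$$
All deformations of $\gamma$ lift, so the sequence is exact on global sections. Hence $H^1(\mathcal O(-k))=0$, that is, $k=1$. Also $h^0(\Gamma^*T_{X'}(-2))\le1$, so $\Gamma$ is standard, of degree $d-1\le n-1$.

Its general deformation lies in $X$ and is not a fiber of $\pi$. So it is not a conic, and $d-1\ge3$. Theorem 1.3 gives (2.1), strictly unless $\Gamma$ is linear.

Suppose that $\Gamma$ is linear. The vertical bundle $\mathcal O(-1)$ is not contained in the positive part of $\Gamma^*T_{X'}$. Otherwise the quotient would be a subbundle of $\gamma^*T_Y$ of rank $d-3$ and degree $d$, which is impossible.

Use the coordinates $(t,x,y)$ of Section 2.2 for $\Gamma$, centered at a general point, with weights of type (a) and $\epsilon<1$. A vector field $\theta$ along the fibers of $\pi$ has lowest weight part $\sum\theta_l(t)\partial_{y_l}$. We may assume this equals $\partial_{y_1}$ at $t=0$. For a suitable $\theta$ and a suitable frame, $\theta^{2m+1}\sigma=0$ for all $\sigma\in R_m$. Hence all least exponents satisfy $b_1\le2m$. The extra condition $b_1\le2$ strictly lowers the integral in Proposition 2.4(1), so (2.1) is strict.

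**Case 2: $k=0$, or the negative sections lie in a divisor $D$.** Let $z$ be a fiber coordinate on $\mathbb F_k$, vanishing on the negative section if $k\ge1$. A section $\sigma\in R_m$ pulls back to
$$\sum_{i=0}^{2m}z^i\sigma_i(t,x,y),\qquad\deg_t\sigma_i\le md+k(i-m).$$
Take admissible weights $w$ for $\gamma$. Give $z$ a weight $w_z\ge0$, with $w_z=0$ if $k=0$.

Near $\gamma(\infty)$, trivialize $\pi$ by a fiber coordinate $z'$ that agrees with $z$ over $\gamma$. If $k\geq1$, choose it to vanish on the sheet of $D$ containing the negative sections. This is possible because $D$ is étale over the general point $\gamma(\infty)$. Then $z'\equiv z$ modulo $\mathfrak n$, and $z$ divides $z'$ if $k\ge1$. In either case $z'$ has initial form $z$.

The coefficients of $\sigma$ with respect to $z'$ lie in $\mathcal A$, up to a unit. So Lemma 2.3 applies to each coefficient of the initial form of $\sigma$. Writing $v=i/m-1$, the rescaled least exponents lie in
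$$\{(v,u):|v|\le1,\ u\in\Omega_{d+kv}\}.$$
Lemma 2.1 now gives
$$\frac V{n!}\le\frac1\tau\int_{-1}^1J\big(d+kv,\ \tau+|w|-w_zv\big)\,dv,\qquad J(c,T)=\int_{\Omega_c}(T-w\cdot u)_+\,du .\tag{3.2}$$

*Suppose $q\ge1$.* By Prékopa's theorem [Pr], $\log J$ is concave. It is nondecreasing in $c$ and strictly increasing in $T$. Let $(J_1,J_2)$ be a supergradient at $(d,\tau+|w|)$, and choose $w_z=kJ_1/J_2$. The integrand in (3.2) is then largest at $v=0$. By Proposition 2.4(3),
$$V/n!\le2I_0\le4\kappa_{n-2}.$$

*Suppose $Y=\mathbb P^{n-1}$ and $k\ge1$.* Take $w_z=1$ and let $w\to0$ in (3.2). This gives
$$V\le\frac n\tau\int_{-1}^\tau(\tau-v)(n+kv)_+^{n-1}dv .$$
For $k\ge2$, the choice $\tau=1/k$ yields $V\le(n+1)^n/k<\frac e2n^n$. For $k=1$, the choice $\tau=\frac12$ yields
$$V\le2n^n\int_{-1}^{1/2}(\tfrac12-v)e^{\vartheta v}dv,\qquad\vartheta=1-\tfrac1n\in[\tfrac34,1].$$
The integral is convex in $\vartheta$ and less than $0.81$ at both endpoints. So $V<1.62\,n^n$.

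*Suppose $Y=\mathbb P^{n-1}$ and $k=0$.* A horizontal section $\Gamma$ over a general line is a standard curve of degree $n$ in $X'$, with one trivial normal direction. For its family in Section 2.2, take the horizontal sections over the lines through $\gamma(\infty)$. Here $y$ is an affine coordinate on the fiber over that point. Every $\sigma\in R_m$ then has degree at most $2m$ in $y$.

Assume first that $\Gamma$ is not linear. With the first nonlinear weights in the proof of Proposition 2.4, the initial forms lie in $\mathbb C[s,\bar\xi,\bar\eta]$, where $\bar\eta=y+sx_1^2$. Put $\zeta=sy$. Since $s\bar\eta=\zeta+\bar\xi_1^2$, this ring is spanned by the products $s^i\bar\xi^a\bar\eta^c\zeta^b$ with $ic=0$.

The terms of highest $s$-degree of these products are distinct monomials, and so are their terms of highest $y$-degree. Hence only products with $i+|a|+b+c\le mn$ and $b+c\le2m$ can occur. Counting those with $c=0$ and those with $i=0$ gives
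$$V\le n!\int_0^2\Big(\frac{(n-v)^{n-1}}{(n-1)!}+\frac{v(n-v)^{n-2}}{(n-2)!}\Big)dv=2n^n-4(n-1)(n-2)^{n-1}.$$
For $n=4$ this is $416<486$. For $n\ge5$, its quotient by $n(n-1)^{n-1}$ is at most $2e-\frac{16}5(\frac34)^4<\frac92$. So (2.1) is strict.

Assume finally that $\Gamma$ is linear. For each $y$, the horizontal sections through the point $y$ of the fiber over $\gamma(\infty)$ sweep out a rational section $Z_y$ of $\pi$. These sections are regular and pairwise disjoint near $\gamma\setminus\{\gamma(\infty)\}$.

For small $y$, they agree near $\gamma(\infty)$ with leaves of the foliation in Lemma 2.2, which is transverse to the fibers. So they are regular and disjoint there too. We obtain three rational sections that are regular and pairwise disjoint along a whole line, hence outside a subset of codimension two.

They trivialize $\pi$ outside codimension two. Thus $X$ is isomorphic to $\mathbb P^1\times\mathbb P^{n-1}$ in codimension one. Both are Fano, so they are isomorphic. This completes the proof of Theorem 1.1. ∎

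## 4. The volume of singular toric varieties and polytopes

We now prove Corollary 1.2. If the toric variety of $P$ is smooth, it is Kähler–Einstein [WZ]. Since $Q^n$ is not toric for $n\ge4$, Theorem 1.1 gives the result.

Otherwise, choose a vertex corresponding to a singular point. We argue as in [BB] and [MS]. Any $n$ independent normals $l_i$ at this vertex give coordinates $u_i=\langle l_i,\cdot\rangle+1$, in which $P$ has barycenter $(1,\dots,1)$. Let $\Omega$ be a convex cone containing $P$ in these coordinates, and let $|w|=n$. Since $\int_P\ell=0$,
$$|\det(l_i)|\operatorname{Vol}(P)\le I(\Omega,w,1)=\kappa_n\int_\Omega e^{-w\cdot u}du .$$
If some such $l_i$ are not a lattice basis, the orthant and $w=(1,\dots,1)$ give $\operatorname{Vol}(P)\le\kappa_n/2$.

In the remaining case the normals at the vertex are dependent. By Cramer's rule, a minimal relation among them has coefficients $\pm1$. Pairing with the vertex shows that it has the form
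$$l_1+\dots+l_a=l_{a+1}+\dots+l_{2a},\qquad a\ge2 .$$
Complete $l_1,\dots,l_{2a-1}$ to a basis of normals at the vertex, and take
$$\Omega=\{u\ge0:\ u_{a+1}+\dots+u_{2a-1}\le u_1+\dots+u_a\}.$$
Give the first $a$ coordinates weight $(2a-1)/a$, the next $a-1$ weight $0$, and the rest weight $1$. Then
$$\int_\Omega e^{-w\cdot u}du=\binom{2a-2}{a-1}\Big(\frac a{2a-1}\Big)^{2a-1}.$$
This equals $\frac{16}{27}$ for $a=2$. For $a\ge3$ it is at most $e/(2\sqrt{\pi(a-1)})<\frac{16}{27}$.

In all singular cases, therefore,
$$\operatorname{Vol}(P)\le\tfrac{16}{27}\kappa_n<\tfrac{16}{27}e^2\kappa_{n-2}<\tfrac92\kappa_{n-2}.\qquad∎$$
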